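\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Cmax}{\mathrm{C}^*_{\mathrm{max}}}
\newcommand{\Cumax}{\mathrm{C}^*_{\mathrm{u,max}}}

\title[Geometric property (T) and the Cayley boundary]
{Geometric property (T) and the Cayley boundary:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura, Ozawa, Sako and Suzuki proved that three conditions on a sequence of
finite groups with $k$ generators are equivalent:
(1) property (T) for all its limit groups;
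(2) geometric property (T) for the disjoint union of its Cayley graphs;
(3) cohomological property (T) for that union.
We give a short, self-contained proof, based on one inequality for cocycles of
the uniform Roe algebra. It does not use Shalom's openness theorem, the
Delorme--Guichardet theorem, or a Positivstellensatz. It also gives the exact
value of the spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's \emph{property} (T) for a finitely generated group says that its
Laplacian has a spectral gap common to all unitary representations; the standard
reference is \cite{BHV}. Margulis deduced from this that the finite quotients of
such a group are expanders. Expansion of the quotients does not imply property
(T), and Willett and Yu \cite{WY1,WY2} found a strengthening which does. Their
\emph{geometric property} (T) asks for a spectral gap in all representations of
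the algebraic uniform Roe algebra, and a box space of a residually finite group
has it exactly when the group has property (T).

Mimura, Ozawa, Sako and Suzuki \cite{MOSS} extended this to arbitrary sequences
$\{G^{(m)}\}_m$ of finite $k$-marked groups. Write $K$ for the closure of the
sequence in the space of marked groups. The single group is then replaced by the
\emph{Cayley boundary} $K\setminus\{G^{(m)}\}_m$. They also introduced
\emph{cohomological property} (T), the vanishing of a first cohomology group of
the Roe algebra. The purpose of this paper is to simplify the proof of their
main theorem. All definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Theorem 1.1 in \cite{MOSS}]\label{thm:main}
For finite $k$-marked groups $G^{(m)}$, $m\in\mathbb{N}$, and
$X=\bigsqcup_m\Cay(G^{(m)})$, each of these conditions implies the other two.
\begin{enumerate}
\item\label{c:T} All groups in the Cayley boundary have property $\mathrm{(T)}$.
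\item\label{c:geo} Geometric property $\mathrm{(T)}$ holds for $X$.
\item\label{c:coh} Cohomological property $\mathrm{(T)}$ holds for $X$.
\end{enumerate}
\end{theorem}

In \cite{MOSS}, the implication $(\ref{c:geo})\Rightarrow(\ref{c:T})$ is proved
by a Positivstellensatz and an averaging of sums of squares, and again by
decomposing the Roe algebra into crossed products over $\beta\mathbb{N}$.
Versions for sofic approximations and for $L^p$-spaces were later obtained by
means of groupoids \cite{AF} and limit spaces \cite{GW}. For
$(\ref{c:T})\Rightarrow(\ref{c:geo})$, the proof in \cite{MOSS} invokes Shalom's
theorem \cite{Shalom} to write all the $G^{(m)}$ as quotients of finitely many
finitely presented Kazhdan groups. Condition (\ref{c:coh}) is then handled by
the Delorme--Guichardet theorem and by the description of geometric property
(T) through almost invariant vectors in \cite{WY2}.

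We use none of these results. Instead we compare the spectral gaps $\nu(G)$ and
$\nu(X)$ of the Laplacian $\Delta$ with a third number, the best constant
$\kappa(X)$ in the inequality
\[
\kappa(X)\sum_{j=1}^k\|\theta(1-s_j)\|^2\le\|\theta(\Delta)\|^2
\]
for cocycles $\theta$ of the Roe algebra. For coboundaries this inequality is
the spectral gap, and for general cocycles it makes the cohomology vanish. The
constant can be found by taking a limit of almost optimal cocycles.

\begin{theorem}\label{thm:gap}
In the setting of Theorem~$\ref{thm:main}$,
\[
\nu(X)=\kappa(X)=\min_{G\in K}\nu(G).
\]
In particular, the minimum is attained.
\end{theorem}

A finite group $G$ has $\nu(G)>0$, so this formula contains
$(\ref{c:T})\Leftrightarrow(\ref{c:geo})$. As every $G^{(m)}$ lies in $K$, it
also contains the expansion statement of \cite{MOSS}.

\begin{corollary}
Under condition $(\ref{c:T})$, the positive eigenvalues of the Laplacians of the
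groups $G^{(m)}$ are bounded away from zero.
\end{corollary}

We prove $\nu(X)\le\nu(G)$ for all $G\in K$ in Section~\ref{sec:down}, and
$\nu(G)\le\kappa(X)\le\nu(X)$ for some $G\in K$ in Section~\ref{sec:up}.
Section~\ref{sec:coh} proves
$(\ref{c:T})\Rightarrow(\ref{c:coh})\Rightarrow(\ref{c:geo})$. We assume only
basic operator theory: functional calculus, the GNS construction, the open
mapping theorem and the Schur product theorem. The origins of the individual
ideas are recorded in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Marked groups}
Let $F$ be the free group on $s_1,\dots,s_k$, with word length $|\cdot|$. A
\emph{$k$-marked group} is a quotient $G=F/N$, and the words in $N$ are its
\emph{relations}. Identifying $G$ with $1_N$ makes the set of marked groups a
closed subset of $\{0,1\}^F$, hence a compact metrizable space. In this
\emph{Cayley topology}, $G_n\to G$ means that, for each $R$, the groups $G_n$
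and $G$ have the same relations of length at most $R$ once $n$ is large.

Fix $G^{(m)}$, $K$ and $X$ as in the introduction. The group $F$ acts on
$X=\bigsqcup_m G^{(m)}$ by left multiplication. The metric is
$d(x,y)=\inf\{|w| : x=wy\}$, which is infinite between different components.

\subsection{The algebraic uniform Roe algebra}
Let $\cA=\C_{\mathrm u}[X]$ be the $*$-algebra of matrices
$a=[a_{x,y}]_{x,y\in X}$ whose entries are bounded and vanish when $d(x,y)$
exceeds some finite $R=R(a)$. It contains $\ell_\infty(X)$ as the diagonal. Each
$w\in F$ gives a permutation matrix in $\cA$, which normalizes
$\ell_\infty(X)$. We use the same letter for an element of $\C[F]$ and for its
images in $\cA$ and in $\C[G]$. The \emph{augmentation ideal} is the left ideal
\[
\cL=\Bigl\{a\in\cA : \sum_y a_{x,y}=0\text{ for all }x\in X\Bigr\}.
\]

\begin{lemma}\label{lem:span}
Each $a\in\cA$ is a finite sum $\sum_w f_ww$ with $f_w\in\ell_\infty(X)$ and
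$w\in F$. Moreover, $\cL=\sum_{j=1}^k\cA(1-s_j)$.
\end{lemma}

\begin{proof}
Assign each pair $(x,y)$ with $a_{x,y}\ne0$ to one shortest word $w$ with
$x=wy$, and put $f_w(x)=a_{x,y}$. Let all other values of the $f_w$ be zero.
Then $a=\sum_wf_ww$. If $a\in\cL$, then $\sum_wf_w=0$, so
$a=-\sum_wf_w(1-w)$. Now use $1-gh=(1-g)+g(1-h)$ and
$1-s_j^{-1}=-s_j^{-1}(1-s_j)$. The reverse inclusion is clear.
\end{proof}

A \emph{representation} is a unital $*$-representation on a Hilbert space. In
any representation of $\cA$, the element $\sum_wf_ww$ has norm at most
$\sum_w\|f_w\|_\infty$. Hence $\cA$ has a largest $\mathrm C^*$-seminorm, and the
completion is denoted by $\Cumax[X]$. The full group $\mathrm C^*$-algebra of
$G$ is denoted by $\Cmax[G]$.

\subsection{Property (T) and geometric property (T)}
The \emph{Laplacian} is
\[
\Delta=\sum_{j=1}^k(1-s_j)^*(1-s_j)\in\C[F].
\]
In a $\mathrm C^*$-completion, the inequality $\Delta^2\ge c\Delta$ says that
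the spectrum of $\Delta$ misses $(0,c)$. Let $\nu(G)$ and $\nu(X)$ be the
suprema, in $[0,\infty]$, of the numbers $c\ge0$ for which it holds in
$\Cmax[G]$ and in $\Cumax[X]$, respectively. As in \cite{MOSS},
\emph{property} (T) means $\nu(G)>0$, and \emph{geometric property} (T) means
$\nu(X)>0$.

The latter may also be defined with the Laplacian $\Delta'$ of the underlying
simple graph, which ignores repeated generators. This makes no difference. Let
$S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}\subset F$. For $s\in S$, let $r_s$ be the
function on $X$ whose value on $G^{(m)}$ is the number of $t\in S$ equal to $s$
in $G^{(m)}$. Then $r_s$ is central in $\cA$, $1\le r_s\le2k$, and
$\Delta'=\frac12\sum_{s\in S}r_s^{-1}(1-s)^*(1-s)$. Thus
$\Delta'\le\Delta\le2k\Delta'$ in every representation. The two operators
therefore have the same kernel, and comparable lower bounds on its orthogonal
complement.

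\subsection{Cocycles}
Let $\cH$ be a representation of $\cA$. A \emph{cocycle} is an $\cA$-module map
$\theta\colon\cL\to\cH$. A \emph{coboundary} is a cocycle of the form
$\theta_\xi(a)=a\xi$ with $\xi\in\cH$. \emph{Cohomological property} (T) means
that every cocycle, in every representation, is a coboundary
\cite[Section 6]{MOSS}. Non-unital representations would add nothing, since
$\theta(a)=1\cdot\theta(a)$. Put
\[
E(\theta)=\sum_{j=1}^k\|\theta(1-s_j)\|^2
\qquad\text{and}\qquad
\kappa(X)=\inf_{\theta\ne0}\frac{\|\theta(\Delta)\|^2}{E(\theta)}\in[0,\infty],
\]
where $\theta$ runs over the nonzero cocycles in all representations. By
Lemma~\ref{lem:span}, $E(\theta)=0$ only if $\theta=0$.

\subsection{Gaussian kernels}

\begin{lemma}[Schoenberg \cite{Schoenberg}]\label{lem:gauss}
For $t\ge0$, the kernel $e^{-t\|\xi-\eta\|^2}$ on a Hilbert space is positive
definite.
\end{lemma}

\begin{proof}
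It equals
$\sum_{l\ge0}\frac{(2t)^l}{l!}\,e^{-t\|\xi\|^2}e^{-t\|\eta\|^2}
(\operatorname{Re}\langle\xi,\eta\rangle)^l$, and each term is positive definite
by the Schur product theorem.
\end{proof}

\section{From the space to the limit groups}\label{sec:down}

We tensor the action of $\cA$ on the components of $X$ with a representation of
a limit group.

\begin{proposition}\label{prop:down}
For every $G\in K$, one has $\nu(X)\le\nu(G)$.
\end{proposition}

\begin{proof}
Choose terms $G_n=G^{(m_n)}$, not necessarily distinct, with $G_n\to G$. Let
$\lambda_n(a)$ be the block of $a\in\cA$ acting on $\ell_2(G_n)$. Take a
faithful representation $\pi$ of $\Cmax[G]$ on a Hilbert space $\cH$. For a
finite sum $a=\sum_{w\in W}f_ww$, put
\[
\rho_n(a)=\sum_{w\in W}\lambda_n(f_ww)\otimes\pi(w)
\in\mathbb{B}(\ell_2(G_n)\otimes\cH).
\]
These operators have norm at most $\sum_w\|f_w\|_\infty$.

Two expressions for $a$ give the same $\rho_n(a)$ for all large $n$. Indeed,
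suppose that $\sum_{w\in W}f_ww=0$, and group the words of $W$ by their image
$g\in G_n$. The corresponding partial sums of $\sum_w\lambda_n(f_ww)$ are
supported on the disjoint sets $\{(gy,y):y\in G_n\}$, so each of them vanishes.
For large $n$, words of $W$ with the same image in $G_n$ have the same image in
$G$, and hence under $\pi$. Thus $\sum_w\lambda_n(f_ww)\otimes\pi(w)=0$.

Now $(fw)(f'w')\in\ell_\infty(X)ww'$ and $(fw)^*\in\ell_\infty(X)w^{-1}$. So
$\rho_n$ respects any given linear combination, product or adjoint once $n$ is
large. Therefore $a\mapsto\limsup_n\|\rho_n(a)\|$ is a $\mathrm C^*$-seminorm on
$\cA$. Since $G_n$ is finite, the constant function $\mathbf 1$ lies in
$\ell_2(G_n)$, and $\rho_n(u)(\mathbf 1\otimes\xi)=\mathbf 1\otimes\pi(u)\xi$
for $u\in\C[F]$. Hence
\[
\|u\|_{\Cmax[G]}\le\limsup_n\|\rho_n(u)\|\le\|u\|_{\Cumax[X]}
\qquad(u\in\C[F]).
\]
So $u\mapsto u$ extends to a $*$-homomorphism from the $\mathrm C^*$-subalgebra
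of $\Cumax[X]$ generated by $F$ to $\Cmax[G]$. It preserves any inequality
$\Delta^2\ge c\Delta$.
\end{proof}

\section{From the limit groups to the space}\label{sec:up}

We extend functions on $F$ linearly to $\C[F]$. Given a cocycle $\theta$, put
$b(g)=\theta(1-g)$ and $\psi_\theta(g)=\|b(g)\|^2$ for $g\in F$. The identity
$b(gh)=b(g)+gb(h)$ gives
\begin{equation}\label{eq:psi}
\psi_\theta(g^{-1}h)=\|b(g)-b(h)\|^2
\qquad\text{and}\qquad
\psi_\theta(g)\le|g|^2E(\theta).
\end{equation}
If $u=\sum_gu_gg$ has real coefficients with sum zero, then
\[
\psi_\theta(u^*u)=\sum_{g,h}u_gu_h\|b(g)-b(h)\|^2
=-2\Bigl\|\sum_gu_gb(g)\Bigr\|^2=-2\|\theta(u)\|^2.
\]
Taking $u=1-s_j$ and $u=\Delta$, we obtain
\begin{equation}\label{eq:values}
\psi_\theta(\Delta)=-2E(\theta)
\qquad\text{and}\qquad
\psi_\theta(\Delta^2)=-2\|\theta(\Delta)\|^2.
\end{equation}

\begin{proposition}\label{prop:up}
For some $G\in K$, one has $\nu(G)\le\kappa(X)$.
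\end{proposition}

\begin{proof}
We may assume that $\kappa=\kappa(X)$ is finite. For each $n\ge1$, choose a
cocycle $\theta_n$ with
\begin{equation}\label{eq:almost}
\|\theta_n(\Delta)\|^2<(\kappa+1/n)\,E(\theta_n).
\end{equation}
Sort the groups $G^{(m)}$ by their relations of length at most $n$. This splits
$X$ into finitely many unions of components, whose characteristic functions
$p_i$ are central projections of $\cA$ with sum $1$. Each $p_i\theta_n$ is a
cocycle, and $\|\theta_n(a)\|^2=\sum_i\|p_i\theta_n(a)\|^2$ for all $a\in\cL$.
So some $p_i\theta_n$ also satisfies \eqref{eq:almost}, and in particular is
nonzero. Replace $\theta_n$ by it, rescale so that $E(\theta_n)=1$, and let
$G_n$ be one of the groups in the $i$-th class. If $w$ is a relation of $G_n$
with $|w|\le n$, then $p_iw=p_i$, and so
\begin{equation}\label{eq:rel}
\theta_n(1-gw)=\theta_n(p_i(1-gw))=\theta_n(p_i(1-g))=\theta_n(1-g)
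\qquad(g\in F).
\end{equation}

By the compactness of $K$ and the bound in \eqref{eq:psi}, there is a
subsequence along which $G_n\to G\in K$ and $\psi_{\theta_n}\to\psi$ pointwise
on $F$. Each relation $w$ of $G$ eventually satisfies \eqref{eq:rel}, so $\psi$
is a function on $G$. By \eqref{eq:values},
\[
\psi(\Delta)=-2\qquad\text{and}\qquad\psi(\Delta^2)=-2\kappa.
\]

For $t\ge0$, the function $\varphi_t(g)=e^{-t\psi(g)}$ is a pointwise limit of
positive definite functions on $F$, by \eqref{eq:psi} and
Lemma~\ref{lem:gauss}. It is therefore positive definite on $G$, and defines a
positive functional on $\Cmax[G]$. Suppose that $\Delta^2\ge c\Delta$ in
$\Cmax[G]$. Then $\varphi_t(\Delta^2-c\Delta)$, a finite linear combination of
exponentials in $t$, is nonnegative for $t\ge0$. It vanishes at $t=0$, because
$\varphi_0$ is the trivial character. Its derivative at $0$ is thus nonnegative:
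\[
0\le-\psi(\Delta^2-c\Delta)=2(\kappa-c).
\]
Hence $\nu(G)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:gap}$]
A coboundary satisfies $E(\theta_\xi)=\langle\Delta\xi,\xi\rangle$ and
$\|\theta_\xi(\Delta)\|^2=\langle\Delta^2\xi,\xi\rangle$. Therefore
$\kappa(X)\le\nu(X)$. With $G$ as in Proposition~\ref{prop:up},
Proposition~\ref{prop:down} gives
\[
\nu(G)\le\kappa(X)\le\nu(X)\le\inf_{H\in K}\nu(H)\le\nu(G).\qedhere
\]
\end{proof}

\section{Cohomological property (T)}\label{sec:coh}

We now know that $(\ref{c:T})\Leftrightarrow(\ref{c:geo})$ in
Theorem~\ref{thm:main}. Two more implications complete its proof.

\begin{proof}[Proof of $(\ref{c:T})\Rightarrow(\ref{c:coh})$]
Theorem~\ref{thm:gap} gives $\nu(X)=\kappa(X)>0$. Let $\theta\colon\cL\to\cH$
be a cocycle. The vector $\theta(\Delta)=\sum_j(1-s_j)^*\theta(1-s_j)$ is
orthogonal to $\bigcap_j\ker(1-s_j)=\ker\Delta$. Since $\nu(X)>0$, the operator
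$\Delta$ is invertible on $(\ker\Delta)^\perp$, so $\theta(\Delta)=\Delta\xi$
for some $\xi\in\cH$. The cocycle $\theta-\theta_\xi$ vanishes at $\Delta$.
Since $\kappa(X)>0$, it is zero.
\end{proof}

\begin{proof}[Proof of $(\ref{c:coh})\Rightarrow(\ref{c:geo})$]
Represent $\Cumax[X]$ faithfully on $\cH$, and define $D\colon\cH\to\cH^k$ by
$D\xi=((1-s_j)\xi)_j$, so that $D^*D=\Delta$. Let $(\eta_j)_j$ lie in the
closure of the range of $D$. If $\sum_ja_j(1-s_j)=0$ with $a_j\in\cA$, then
$\sum_ja_j\eta_j=0$ by continuity. By Lemma~\ref{lem:span}, the formula
\[
\theta\Bigl(\sum_ja_j(1-s_j)\Bigr)=\sum_ja_j\eta_j
\]
therefore defines a cocycle. By (\ref{c:coh}) it equals some $\theta_\xi$, and
then $(\eta_j)_j=D\xi$. So $D$ has closed range. By the open mapping theorem,
$D$ is bounded below on $(\ker D)^\perp$, which means that $\nu(X)>0$.
\end{proof}

\section{Remarks}\label{sec:remarks}

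\subsection*{Origins of the ideas}
The construction in Proposition~\ref{prop:down} is an asymptotic form of the
classical twisting of a Laplacian by a flat bundle. Winkel \cite{Winkel} uses
twists of a similar kind to find short cycles in graphs with geometric property
(T). The resulting norm inequality is known: see \cite[Section 7]{WY2} for box
spaces and \cite[Section 7]{MOSS} in general. Our constant vectors play the part
of the invariant states used in \cite{MOSS}.

Passing to a limit of normalized cocycles is the method of Mok \cite{Mok},
Korevaar--Schoen \cite{KS} and Shalom \cite{Shalom}. The use of $e^{-t\psi}$
for property (T) goes back to Delorme's theorem; see \cite[Chapter 2]{BHV}.
Differentiating it against $\Delta^2-c\Delta$ is a step in Ozawa's paper
\cite{Ozawa}, the work closest to Section~\ref{sec:up}. Nitsche \cite{Nitsche}
interprets the dual of Ozawa's criterion in terms of cocycles. The closed range
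argument in Section~\ref{sec:coh} is Guichardet's argument for groups
\cite[Section 2.12]{BHV}, applied to $\cA$. Finally, the equality
$\nu(X)=\min_{G\in K}\nu(G)$ is not stated in \cite{MOSS}, but it can be deduced
from Section 7 there and the lower semicontinuity of $\nu$ mentioned in
Section 5 there.

\subsection*{Comparison with the route through Shalom's theorem}
Shalom's theorem has short proofs, which could be inserted into the argument of
\cite{MOSS}. The one given by Stalder \cite{Stalder}, following Gromov, needs a
careful choice of base points and ultralimits of actions, together with the
Delorme--Guichardet theorem to pass between fixed points and property (T).
Ozawa's proof \cite{Ozawa} needs a Positivstellensatz and a separation argument
in the augmentation ideal, in addition to Lemma~\ref{lem:gauss}. In either case
one must still cover $K$ by means of finitely presented groups and then return
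to the cocycles of $X$. The saving here comes from minimizing over the cocycles
of the Roe algebra from the start. Its central projections select a limit group,
so no auxiliary group is constructed, and a single limit of real-valued
functions yields both (\ref{c:geo}) and (\ref{c:coh}).

\end{document}
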